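# Uniqueness of connection matrices holds in order dimension two and fails in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conjecture going back to Robbin–Salamon and Franzosa–Mischaikow says that the homology index braid of a Morse decomposition determines its connection matrix up to triangular conjugacy. We prove this over every field for posets of order dimension at most two. We disprove it over every field, and over ℤ, in order dimension three. This refutes the main theorem of a recent paper of Spendlove and Vandervorst. The conjecture fails for almost all finite posets, and no finite list of additional homology functors repairs it. It also fails for nonsingular Morse–Smale flows on closed 3-manifolds. The Conley complex of Harker, Mischaikow and Spendlove can force connecting orbits that the entire braid does not force.

## 1. Introduction

Let $P$ be a finite poset. Coefficients lie in a field $k$ unless another ring is specified.

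A **$P$-graded complex** is a chain complex $X=\bigoplus_{p\in P}X_p$ whose differential has blocks $\Delta_{pq}:X_q\to X_p$ that vanish unless $p\le q$. Any map with this triangularity property is called **filtered**. The complex is **strict** if all $\Delta_{pp}=0$. A **connection matrix** is a strict complex of finite rank. Two strict complexes are **conjugate** if there is a filtered chain map between them with invertible diagonal blocks.

Each down-set $\alpha\subset P$ gives a subcomplex $X_\alpha$. Each convex set $I=\beta\setminus\alpha$, with $\alpha\subset\beta$ down-sets, gives a subquotient $X_I=X_\beta/X_\alpha$. The **braid** $\mathcal B(X)$ consists of all the groups $H_*(X_\beta/X_\alpha)$, the maps induced by inclusions of pairs, and the connecting maps of triples. A morphism of braids commutes with all these maps. The same data are known as a graded module braid [F], an excisive Cartan–Eilenberg system [SV], or a spectral system [Ma, CV1].

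A Morse decomposition ordered by $P$ has a homology index braid. Franzosa [F] defines its connection matrices to be those that generate this braid, and proves that they exist. The basic remaining question is uniqueness, which we state as in [SV].

> **Uniqueness conjecture.** Connection matrices with isomorphic braids are conjugate.

### Previous results

- The question goes back to Robbin and Salamon [RS]. Franzosa and Mischaikow [FM] proved uniqueness for series-parallel posets.
- Harker, Mischaikow and Spendlove [HMS] assume more than a braid isomorphism, namely a filtered chain equivalence. Their **Conley complex** is unique up to conjugacy and is one of Franzosa's connection matrices. Our counterexamples do not affect these results.
- Spendlove and Vandervorst [SV] state the conjecture as a theorem for all finite posets: over fields in the journal version, and over ℤ in the first preprint (Theorem A there). They deduce that the theories of [F], [RS] and [HMS] are equivalent. **That theorem is false.** Theorems B and D below are counterexamples with independent proofs.
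- There is also an existence question for abstract braids. Over a field, every abstract braid on a linear order has a connection matrix [CV2]. Existence fails over $\mathbb Z/4$ [V].

### New results

The **order dimension** of $P$ is the least number of linear orders whose intersection is $P$. Equivalently, it is the least $d$ such that $P$ embeds in $\mathbb R^d$ with the product order.

**Theorem A.** *If $P$ has order dimension at most two, the conjecture holds over every field. The conjugacy can be chosen to agree with the given braid isomorphism on each $X_p$.*

Series-parallel posets form a proper subclass of these posets. Theorem A also says that a finite complex with a one-critical bifiltration is determined by its spectral system up to filtered chain equivalence.

Let $\Gamma_m$ be the face poset of an $m$-gon, regarded as a circle, and put $T_m=\Gamma_m\times\Gamma_2$. This is the face poset of a torus, with $8m$ elements.

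**Theorem B.** *For $m=2,3$ there are two integer connection matrices on $T_m$ that have isomorphic braids but are not conjugate. Both assertions hold over ℤ and over every field. The braid isomorphism is the identity on each $X_p$. The poset $T_3$ has order dimension three.*

**Theorem C.** *Fix a field $k$.*

1. *The proportion of partial orders on $\{1,\dots,n\}$ for which the conjecture holds tends to zero.*
2. *Let $P$ contain $T_2$ or $T_3$ as an induced subposet. Let $G_1,\dots,G_r$ be finite-dimensional $P$-graded complexes. Put $h_{i,n}(X)=H_n\operatorname{Hom}_P(G_i,X)$, where $\operatorname{Hom}_P$ is the complex of filtered maps. Then there are non-conjugate connection matrices $X_0,X_1$ with isomorphic braids, and isomorphisms $h_{i,n}(X_0)\cong h_{i,n}(X_1)$ that commute with every natural transformation between these functors.*

The filtered homotopy category of finite-dimensional complexes is generated by an exceptional collection. So, by [BK], every $k$-linear homological functor of finite type on it has the form used in (2). In this sense, no finite enlargement of the braid is a complete invariant.

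**Theorem D.** *There are nonsingular Morse–Smale flows on $\mathbb{RP}^3\#\mathbb{RP}^3$ and on $L(4,1)$, each with 13 periodic orbits and with the same flow-defined order, such that the following holds. Over every field of characteristic not 2, their braids are isomorphic and their Conley complexes are not conjugate.*

Thus each of these flows has two non-conjugate connection matrices in Franzosa's sense.

**Theorem E.** *There are isolated invariant sets $S_0,S_1$ of smooth gradient flows, with Morse decompositions ordered by $T_2\times\{0<1\}$, such that:*

1. *Their braids are isomorphic over ℤ and over every field.*
2. *In $S_0$, no orbit runs from a Morse set on level 1 to a Morse set on level 0.*
3. *Such an orbit exists in $S_1$, and in every Morse decomposition whose Conley complex over some field is conjugate to that of $S_1$.*

So the Conley complex is strictly stronger than the braid at detecting connecting orbits. Finally, existence fails too.

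**Theorem F.** *Over every field there is a finite-dimensional abstract braid on a six-element poset that is not the braid of any $P$-graded complex.*

We do not classify all posets that satisfy the conjecture, and we do not claim that our counterexamples have the fewest possible elements.

**Origins of the methods.** Meyer and Nest [MN] showed that filtrated K-theory, an integral analogue of the braid, is incomplete, using torsion and an obstruction in $\operatorname{Ext}^2$. Our use of a generic point of a two-parameter family follows Oppermann's method for bounding dimensions of derived categories [O]. The proof of Theorem A is related to vineyards [CEM] and to the gluing bounds of [BC].

## 2. Preliminaries

A filtered chain map is a **weak equivalence** if it induces isomorphisms on all $H_*(X_p)$. By the five lemma, it then induces a braid isomorphism. The next lemma is essentially in [RS, HMS]. We need it without a finiteness hypothesis.

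**Lemma 2.1.** *Over a field, every $P$-graded complex $X$ is filtered isomorphic to the direct sum of a strict complex $X^s$ and a filtered contractible complex. A weak equivalence $X\to Y$ induces a conjugacy $X^s\to Y^s$.*

*Proof.* Write $X_p=H_p\oplus V_p\oplus\Delta_{pp}V_p$, with $\Delta_{pp}$ zero on $H_p$ and injective on $V_p$. Replacing $\Delta_{pp}V_p$ by $\Delta V_p$ is a unitriangular change of coordinates. The subcomplex $W=\bigoplus_p(V_p\oplus\Delta V_p)$ has the filtered contraction $h(\Delta v)=v$, $h(v)=0$.

Let $r:X\to W$ be the coordinate projection. Then $\Delta hr+hr\Delta$ is a filtered chain retraction onto $W$. Hence $X\cong W\oplus X/W$, and $X^s=X/W$ is strict. For a weak equivalence $f$, the composite $X^s\to X\to Y\to Y^s$ has the invertible diagonal blocks $H_*(f_{pp})$. ∎

We call $X^s$ the **strict model** of $X$.

**Lemma 2.2.** *Over any ring, let $0\to M'\to X\to M\to0$ be an exact sequence of $P$-graded complexes, with $X_p=M_p\oplus M'_p$ as modules. If the braid morphism $\mathcal B(X)\to\mathcal B(M)$ has a section, then $\mathcal B(X)\cong\mathcal B(M)\oplus\mathcal B(M')$.*

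*Proof.* The section breaks each long exact sequence into split short exact sequences
$$0\to H_*(M'_I)\to H_*(X_I)\to H_*(M_I)\to0.$$
Both the inclusion and the section are braid morphisms. ∎

**An invariant of conjugacy.** Let $F\supset k$ be a field. A **cocycle** assigns $\chi(p,q)\in F^\times$ to each pair $p\le q$, subject to $\chi(p,q)\chi(q,r)=\chi(p,r)$. For a filtered map $f$, let $f^\chi$ have blocks $\chi(p,q)f_{pq}$. Then $(fg)^\chi=f^\chi g^\chi$, and diagonal blocks are unchanged. Hence $X^\chi=(X\otimes_kF,\Delta^\chi)$ is a complex, and
$$b_\chi(X)=\dim_FH_*(X^\chi)$$
is invariant under conjugacy and weak equivalence. So is $b_\chi(X_I)$ for each convex $I$. This remains true for conjugacies that ignore homological degree.

## 3. Order dimension two

Let $X,Y$ be finite-dimensional $P$-graded complexes. For a preorder $L$ containing the order of $P$, let $\operatorname{Hom}_L$ be the complex of maps $f:X\to Y$ with $f_{pq}=0$ unless $p\le_Lq$. Let $\mathcal B_L$ be the part of the braid indexed by down-sets of $L$.

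**Lemma 3.1.** *If $L$ is a total preorder, then the natural map*
$$H_0(\operatorname{Hom}_L)\to\operatorname{Hom}(\mathcal B_LX,\mathcal B_LY)$$
*is bijective.*

*Proof.* The down-sets of $L$ give ordinary filtrations $0=X^0\subset X^1\subset\cdots$ and $0=Y^0\subset Y^1\subset\cdots$. By the normal form for filtered complexes [Ba], $X$ is a filtered direct sum of complexes of two kinds:

- a single cycle $x$ entering at level $i$;
- a pair $y$ and $x=\Delta y$, entering at levels $j$ and $i$, with $j\ge i$.

Both sides are additive in $X$, so we may assume that $X$ is one such summand.

For the first kind, $f\mapsto[fx]$ identifies $H_0(\operatorname{Hom}_L)$ with $H_{|x|}(Y^i)$.

For the second kind, a filtered chain map is an element $fy\in Y^j$ with $\Delta fy\in Y^i$. It is filtered null-homotopic exactly when $fy\in\Delta Y^j+Y^i$. So $f\mapsto[fy]$ identifies $H_0(\operatorname{Hom}_L)$ with $H_{|y|}(Y^j/Y^i)$.

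It remains to see that a braid morphism is determined by its value on $[x]$, respectively on $[y]$. For the first kind, every nonzero group is spanned by an image of $[x]\in H_*(X^i)$. For the second kind, $H_*(X^b/X^a)$ is nonzero in two cases. If $i\le a<j\le b$, it is spanned by the image of $[y]\in H_*(X^j/X^i)$. If $a<i\le b<j$, it is spanned by the image of $\partial[y]\in H_*(X^i)$. ∎

*Proof of Theorem A.* Write $P=L_0\cap L_m$ with $L_0,L_m$ linear. Bubble sort gives linear orders $L_0,L_1,\dots,L_m$ in which each step swaps two adjacent elements. Each incomparable pair of $P$ is swapped exactly once, and no comparable pair is swapped. Let $Q_i=L_{i-1}\cup L_i$, the total preorder that ties the pair swapped at step $i$.

We claim that
$$0\to\operatorname{Hom}_P\to\bigoplus_{i=0}^m\operatorname{Hom}_{L_i}\xrightarrow{\ \delta\ }\bigoplus_{i=1}^m\operatorname{Hom}_{Q_i}\to0\tag{1}$$
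is an exact sequence of complexes. Here the first map is diagonal and $(\delta f)_i=f_i-f_{i-1}$.

We check this one block $V=\operatorname{Hom}(X_q,Y_p)$ at a time.

- If $p\le q$, we get the exact sequence $0\to V\to V^{m+1}\to V^m\to0$.
- If $q<p$, all terms vanish.
- If $p,q$ are incomparable and are swapped at step $j$, the block does not occur in $\operatorname{Hom}_P$. It occurs either in $L_0,\dots,L_{j-1}$ and $Q_1,\dots,Q_j$, or in $L_j,\dots,L_m$ and $Q_j,\dots,Q_m$. In both cases $\delta$ is a square bidiagonal matrix with diagonal entries $\pm1$.

Now let $\theta:\mathcal B(X)\to\mathcal B(Y)$ be an isomorphism, with $X,Y$ strict. By Lemma 3.1, its restriction to $L_i$ is induced by a class $[f_i]\in H_0(\operatorname{Hom}_{L_i})$. The maps $f_{i-1}$ and $f_i$ induce the same morphism on $\mathcal B_{Q_i}$. By the injectivity in Lemma 3.1, they have the same class in $H_0(\operatorname{Hom}_{Q_i})$.

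The long exact sequence of (1) now gives a $P$-filtered chain map $f$ that is $L_i$-filtered homotopic to $f_i$ for every $i$. Every singleton is a difference of down-sets of $L_0$. So $f_{pp}=\theta_p$, which is invertible. ∎

## 4. The counterexample

The idea is to find a family $C$ of $T_m$-graded complexes over a ring $R$ in two variables, all of whose braid groups are projective. Then the braid of $C\otimes_RK$ depends only on the homology of $K$. But a complex $K$ over such a ring is not determined by its homology.

### 4.1 The family

Fix $m\in\{2,3\}$. Tile the plane by unit squares, and let $s,t$ be the translations by $(m,0)$ and $(0,2)$. The quotient torus has face poset $T_m$. Put
$$R=\mathbb Z\Big[s^{\pm1},t^{\pm1},\frac1{(s-1)(t-1)(st-1)(s-t)}\Big].$$
Let $C$ be the cellular chain complex of the plane, with scalars extended from $\mathbb Z[s^{\pm1},t^{\pm1}]$ to $R$.

Lift each cell $p$ of the torus to the cell $\tilde p$ whose lower left corner lies in $[0,m)\times[0,2)$. These lifts form a basis, so $C$ is a strict $T_m$-graded complex. For $p\le q$, let $g(p,q)$ be the unique monomial such that $g(p,q)\tilde p$ is a face of $\tilde q$. Then $g(p,q)g(q,r)=g(p,r)$.

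The entries of the differential are $[q:p]\,g(p,q)$, where $[q:p]$ is the incidence number. Thus
$$d=d'+s\,a+t\,b,$$
where $d',a,b$ are filtered integer matrices. The matrix $a$ records incidences across the right side of the fundamental rectangle, and $b$ records those across the top.

Let $E$ send the top right square to the vertex at the origin, and all other cells to zero. Then
$$ba=\pm E.\tag{2}$$

Call a complex **split** if it is the direct sum of a contractible complex and a complex of projective modules with zero differential.

**Lemma 4.1.** *For every convex $I\subset T_m$, the complex $C_I$ is split over $R$.*

*Proof.* We first show that every minor of $d_1$ is zero or a unit. Each column of $d_1$ has two nonzero entries, both signed monomials. If a square submatrix has a row or column with at most one nonzero entry, expand along it and use induction.

Otherwise every row and column has exactly two nonzero entries. The submatrix is then a direct sum of blocks corresponding to simple cycles of the 1-skeleton. The determinant of such a block is a sum of two signed monomials, whose ratio is, up to sign, the deck transformation $s^it^j$ of the cycle. It vanishes at $s=t=1$, so it is a unit times $1-s^it^j$.

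The cycle has at most $2m$ edges, so $m|i|+2|j|\le2m$. It is a simple closed curve on a torus, so $(i,j)$ is zero or primitive. Hence $|i|,|j|\le1$, and $1-s^it^j$ is zero or a unit of $R$.

The same argument applies to the transpose of $d_2$, since the dual graph is a translate of the same grid.

In a matrix whose minors are all zero or units, choose a nonzero minor of maximal size. Its Schur complement vanishes, so the matrix is equivalent to $\operatorname{diag}(1,\dots,1,0,\dots,0)$. The differentials of $C_I$ are submatrices of $d_1$ and $d_2$. Their kernels and images are therefore direct summands, which proves the lemma. ∎

If $Z$ is split and $K$ is any complex of $R$-modules, then the natural map
$$H_*(Z)\otimes_RH_*(K)\to H_*(Z\otimes_RK),\qquad[z]\otimes[\kappa]\mapsto[z\otimes\kappa],\tag{3}$$
is an isomorphism. For $Z=C_I$, these maps commute with inclusions of pairs. They also commute with connecting maps, since $d(z\otimes\kappa)=dz\otimes\kappa$ for a cycle $\kappa$. Hence
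$$\mathcal B(C\otimes_RK)\cong\mathcal B(C)\otimes_RH_*(K),\quad\text{naturally in }K.\tag{4}$$

### 4.2 The two matrices

Let $O$ be a commutative $R$-algebra, and let $\sigma,\tau\in O$ be the images of $s,t$. Put $M=C\otimes_RO$, with differential $D=d'+\sigma a+\tau b$. Let $M'$ be a copy of $M$ with degrees raised by one. For $\lambda\in O$, define
$$X_\lambda=M\oplus M',\qquad\Delta_\lambda(z,w)=(Dz,\ Dw+\lambda Ez).$$
Since $DE=ED=0$, this is a strict $T_m$-graded complex.

**Proposition 4.2.** *The projection $\mathcal B(X_1)\to\mathcal B(M)$ has a section. Hence $\mathcal B(X_1)\cong\mathcal B(X_0)$, by an isomorphism that is the identity on singletons.*

*Proof.* Define two $R$-modules:

- $K_0=O[x]/(x^2)$, on which $s,t$ act by $\sigma(1+x)$ and $\tau$;
- $K_1=O[y]/(y^2)\cdot\varepsilon$, on which $s,t$ act by $\sigma$ and $\tau(1+y)$.

The elements inverted in $R$ act invertibly, because they do so modulo nilpotents. The $O$-linear map $K_1\to K_0$ given by $\varepsilon\mapsto x$ and $y\varepsilon\mapsto0$ is $R$-linear. Let $K$ be this two-term complex.

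The augmentation $K\to O$ is an isomorphism on $H_0$. By (4), the morphism $\mathcal B(C\otimes_RK)\to\mathcal B(M)$ therefore has a section. So it suffices to find a filtered chain map $\psi:C\otimes_RK\to X_1$ that commutes with the projections to $M$.

As an $O$-module, $C\otimes_RK$ is a sum of four copies of $M$, labelled $1,x,\varepsilon,y\varepsilon$. Its differential is
$$\begin{aligned}
z\cdot1&\mapsto Dz\cdot1+\sigma az\cdot x,\\
z\cdot x&\mapsto Dz\cdot x,\\
z\cdot\varepsilon&\mapsto Dz\cdot\varepsilon+\tau bz\cdot y\varepsilon+(-1)^{|z|}z\cdot x,\\
z\cdot y\varepsilon&\mapsto Dz\cdot y\varepsilon.
\end{aligned}$$
Define a filtered map by
$$\psi(z\cdot1)=(z,0),\quad\psi(z\cdot x)=(0,(-1)^{|z|+1}\tau bz),\quad\psi(z\cdot\varepsilon)=0,\quad\psi(z\cdot y\varepsilon)=(0,z).$$

This is a chain map to $X_\lambda$, where $\lambda=\pm\sigma\tau$. On $z\cdot1$ this is (2). On $z\cdot x$ it is the identity $Db+bD=0$, which follows from $(D+y\tau b)^2=0$. On the other two copies it is immediate.

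Rescaling $M'$ by the unit $\lambda^{-1}$ identifies $X_\lambda$ with $X_1$. This gives the section, and Lemma 2.2 gives the braid isomorphism. It is the identity on singletons because $M_p$ and $M'_p$ lie in different degrees. ∎

**Proposition 4.3.** *Suppose that $O$ is a finite-dimensional $k$-algebra, and that the algebra $O\otimes_k\bar k$ has $\bar k$ as a direct factor. Regard $X_0,X_1$ as complexes over $k$. Then there is a cocycle $\chi$ with*
$$b_\chi(X_1)<b_\chi(M)+b_\chi(M')=b_\chi(X_0).\tag{5}$$
*In particular, $X_0$ and $X_1$ are not conjugate.*

*Proof.* Let $\bar\sigma,\bar\tau\in\bar k$ be the components of $\sigma,\tau$ in that factor. Put $\chi(p,q)=g(p,q)(\bar\sigma,\bar\tau)^{-1}$.

The connecting map of $0\to M'^\chi\to X_1^\chi\to M^\chi\to0$ is induced by $E^\chi$. All these complexes and maps decompose along the factors of $O\otimes_k\bar k$. On the chosen factor the twist cancels the monomials, so $M^\chi$ becomes the ordinary cellular complex of the torus.

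There $E^\chi$ sends the fundamental class to a nonzero multiple of the class of a point. So the connecting map is nonzero, which gives (5). ∎

*Proof of Theorem B.* Take
$$O=\mathbb Z[\theta]/(\theta^3-\theta-1),\qquad\sigma=\theta,\qquad\tau=\theta^2.$$
Since $\theta(\theta-1)(\theta+1)=1$, the elements $\sigma$, $\tau$, $\sigma-1$, $\tau-1$, $\sigma\tau-1=\theta$ and $\sigma-\tau=\theta(1-\theta)$ are units. So $O$ is an $R$-algebra. The differentials $\Delta_0,\Delta_1$ are integer matrices of size $48m$ that differ in a single $3\times3$ block. Proposition 4.2, applied to $O$ and to $O\otimes k$, gives the braid isomorphisms.

The cubic has a simple root in every algebraically closed field. Otherwise it would equal $(\theta-c)^3$, which requires both $3c=0$ and $3c^2=-1$. So Proposition 4.3 applies to $O\otimes k$ for every $k$. The matrices are therefore not conjugate over any field, and hence not over ℤ.

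It remains to find the dimension of $T_3$. Identify $\Gamma_3$ with the nonempty proper subsets of $\{1,2,3\}$. The poset $\Gamma_2=\{v,v'<e,e'\}$ is the intersection of the linear orders $v<v'<e<e'$ and $v'<v<e'<e$. Let $\ell_0,\ell_1:\Gamma_2\to\{1,2,3,4\}$ be their rank functions. For $i=1,2,3$, put
$$f_i(S,r)=\begin{cases}\ell_0(r),&i\notin S,\\4+\ell_1(r),&i\in S.\end{cases}$$
Each $f_i$ is order preserving on $T_3$.

Conversely, suppose that $f_i(S,r)\le f_i(S',r')$ for all $i$. Then $S\subset S'$. An index in $S$ gives $\ell_1(r)\le\ell_1(r')$, and an index outside $S'$ gives $\ell_0(r)\le\ell_0(r')$. So $r\le r'$. Thus $T_3$ embeds in $\mathbb R^3$. By Theorem A it does not embed in $\mathbb R^2$. ∎

## 5. Proof of Theorem C

A complex graded by an induced subposet of $P$ becomes $P$-graded when extended by zero. This changes neither conjugacy nor braid isomorphism. So the conjecture fails for every $P$ that contains $T_2$ or $T_3$ as an induced subposet.

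**Part 1.** Kleitman and Rothschild [KR] show that almost all partial orders on $\{1,\dots,n\}$ have three levels, of sizes asymptotic to $n/4,n/2,n/4$, with covering relations only between consecutive levels. There are at most $3^n$ choices of levels. For each, there are at most $2^{n^2/4}$ choices of covering relations.

Fix the levels and choose the covering relations uniformly at random. Take a prime $r$ between $n/100$ and $n/50$. Choose 16 disjoint blocks of size $r$, with four, eight and four blocks in the respective levels. Match these blocks with the vertices, edges and squares of $T_2$, and identify each block with $\mathbb Z/r$.

For $(u,v)\in(\mathbb Z/r)^2$, select the element $u+iv$ from block $i$, for $0\le i<16$. For large $n$, two different selections share at most one element. Each selection induces the prescribed copy of $T_2$ with probability $2^{-64}$, and these $r^2$ events are independent. So the number of such three-level orders with no copy of $T_2$ is at most
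$$3^n\,2^{n^2/4}(1-2^{-64})^{r^2}=o(2^{n^2/4}).$$
There are at least $2^{\lfloor n^2/4\rfloor}$ partial orders in all. This proves Part 1.

**Part 2.** Replace $R$ and $C$ by $R\otimes k$ and $C\otimes k$. Each $\operatorname{Hom}_P(G_i,C)$ is a bounded complex of finitely generated free modules over the domain $R$. Let $\rho$ be the product of all nonzero minors of their differentials. As in Lemma 4.1, these complexes are split over $R[1/\rho]$.

The separable closure of $k$ is infinite. So it contains $\sigma,\tau$ at which neither $\rho$ nor any element inverted in $R$ vanishes. Put $O=k(\sigma,\tau)$. This is an $R[1/\rho]$-algebra, and $O\otimes_k\bar k$ is a product of copies of $\bar k$. By Propositions 4.2 and 4.3, $X_0$ and $X_1$ have isomorphic braids and are not conjugate.

Each functor $h=h_{i,n}$ is $H_0\operatorname{Hom}_P(G,-)$ for a shift $G$ of some $G_i$. By Yoneda's lemma, natural transformations between these functors are induced by chain maps between such shifts. The complex $K$ of Proposition 4.2 consists of $R[1/\rho]$-modules, and
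$$\operatorname{Hom}_P(G,C\otimes_RK)\cong\operatorname{Hom}_P(G,C)\otimes_RK.$$
So (3) gives a section of $h(C\otimes_RK)\to h(M)$ that is natural in $G$. Composing with $\psi$ gives such a section of $h(X_1)\to h(M)$. As in Lemma 2.2,
$$h(X_1)\cong h(M)\oplus h(M')=h(X_0),$$
naturally in $G$. ∎

## 6. Flows

### 6.1 The Conley complex of a Morse decomposition

We use a description that involves no choice of attracting blocks. For related constructions and invariance results, see [RS, KN].

Consider a flow on a compact metric space, with a Morse decomposition ordered by $P$. For a down-set $\alpha$, let $A_\alpha$ be the corresponding attractor. Its basin $U_\alpha$ consists of the points whose $\omega$-limit set lies in a Morse set labelled by an element of $\alpha$. The basins are open, and $\alpha\mapsto U_\alpha$ preserves unions and intersections. Put
$$\operatorname{Bar}=\bigoplus_{p_0<\dots<p_n}S_*(U_{\downarrow p_0})[n],$$
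where $S_*$ denotes singular chains and $[n]$ raises degrees by $n$. The differential is the usual total differential, combining the singular boundary with the alternating sum of omissions of the $p_i$. We give the displayed summand grade $p_n$.

The augmentation $\operatorname{Bar}_\alpha\to S_*(U_\alpha)$ is a quasi-isomorphism. If $\alpha$ has a greatest element $p$, the chains not containing $p$ cancel against the same chains with $p$ appended, leaving $S_*(U_\alpha)$. Any other nonempty $\alpha$ is a union of two smaller down-sets, and induction with Mayer–Vietoris applies.

The flow carries each compact subset of $U_\alpha$ into any given neighbourhood of $A_\alpha$. So the inclusion of an attracting block into its basin is a homology isomorphism. The same holds for $A_\alpha$ itself when it is a deformation retract of a neighbourhood. Hence $\mathcal B(\operatorname{Bar})$ is the homology index braid. We define the **Conley complex** to be the strict model of $\operatorname{Bar}$.

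Suppose that the attracting blocks, or such attractors, form a lattice of subcomplexes of a triangulated space. The bar complex of their simplicial chains maps by weak equivalences both to $\operatorname{Bar}$ and to the $P$-graded simplicial chain complex. So this definition agrees with that of [HMS].

We also allow two extra Morse sets labelled $-\infty$ and $+\infty$, below and above all of $P$. The subquotient on $P$ then describes the isolated invariant set formed by the Morse sets in $P$ and the orbits between them.

### 6.2 Proof of Theorem D

The negative gradient flow of $x^4+y^4+z^4$ on $S^2$ descends to a Morse–Smale flow on $\mathbb{RP}^2$. Its unstable manifolds are the cells of the cube modulo $\pm1$: four vertices, six edges and three squares. Let $P$ be their face poset. Let $w$ be the orientation local system of $\mathbb{RP}^2$, with fibre $k$, where $\operatorname{char}k\ne2$.

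Let $\pi:N_e\to\mathbb{RP}^2$ be the circle bundle with orientable total space and Euler number $e$. Then $N_0=\mathbb{RP}^3\#\mathbb{RP}^3$, and $N_1=L(4,1)$ is the unit tangent bundle. Lift the gradient field horizontally, and add a rotation of the fibres supported near the 13 critical fibres. The result is a nonsingular Morse–Smale flow with 13 periodic orbits and flow-defined order $P$. Its attractors are the sets $\hat K=\pi^{-1}(K)$, for subcomplexes $K\subset\mathbb{RP}^2$.

**The Conley complexes differ.** Choose a lift $\tilde p$ of each cell to the cube. Put $\chi(p,q)=1$ if $\tilde p$ is a face of $\tilde q$, and $\chi(p,q)=-1$ if it is a face of $-\tilde q$.

Form the bar complex of the attractors. On the summand $p_0<\dots<p_n$, trivialize $\pi^*w$ using $\tilde p_n$. This identifies its $\chi$-twist with the bar complex with coefficients in $\pi^*w$. Hence $b_\chi=\dim H_*(N_e;\pi^*w)$.

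The only nonzero base groups in the Gysin sequence for these coefficients are $H_2(\mathbb{RP}^2;w)=k$ and $H_0(\mathbb{RP}^2;k)=k$. The map between them is multiplication by $e$. So $b_\chi=2$ for $e=0$, and $b_\chi=0$ for $e=1$.

**The braids agree.** For subcomplexes $L\subset K$, consider the Gysin sequence
$$H_{n-1}(K,L;w)\to H_n(\hat K,\hat L)\xrightarrow{\pi_*}H_n(K,L)\to H_{n-2}(K,L;w).$$
With the usual signs, the first two maps are braid morphisms. We construct a section $\ell$ of $\pi_*$ that is also a braid morphism. The braid is then the direct sum of the braids $H_*(K,L)$ and $H_{*-1}(K,L;w)$, independently of $e$.

Call a connected subpolyhedron or connected open set $Z\subset\mathbb{RP}^2$ **small** if $w|_Z$ is trivial. Its preimage in $S^2$ is then $\tilde Z\sqcup-\tilde Z$. Choose $x\in-\tilde Z$. The pulled-back bundle has a unique homotopy class of sections over $S^2\setminus\{x\}$. Restricting to $\tilde Z\cong Z$ gives the **preferred** class of sections over $Z$.

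This class does not depend on $x$. Indeed, two choices are joined by a polygonal arc in $-\tilde Z$, whose complement is contractible and contains $\tilde Z$. By antipodal symmetry, it does not depend on the choice of $\tilde Z$ either. It follows that

$(*)$ if $Z\subset Z'$ are small, a preferred section over $Z'$ restricts to a preferred section over $Z$.

We now define $\ell$ in each degree and check that it commutes with inclusions of pairs.

*Degree 0.* Here $\pi_*$ is an isomorphism, and $\ell$ is its inverse.

*Degree 1.* Work separately on each component $Z$ of $K$. The map $\pi_*$ is onto, and its kernel is a quotient of $H_0(Z,Z\cap L;w)$. Since $\operatorname{char}k\ne2$, this group vanishes unless $Z$ is small and disjoint from $L$. On those exceptional components, define $\ell$ by a preferred section. On the others, put $\ell=\pi_*^{-1}$.

Suppose that an inclusion of pairs sends $Z$ into $Z'$. If $Z'$ is exceptional, then so is $Z$, and $(*)$ gives naturality. Otherwise $\pi_*$ is injective on the target, and naturality is automatic.

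*Degree 2.* A basis of $H_2(K,L)$ is given by the fundamental classes of the orientable components $W$ of $\mathbb{RP}^2\setminus L$ that lie in $K$. Each such $W$ is small. A preferred section is a proper map, so it carries $[W]$ into the Borel–Moore group
$$H_2^{BM}(\pi^{-1}W)=H_2(\pi^{-1}(L\cup W),\hat L).$$
Let $\ell[W]$ be the image of this class in $H_2(\hat K,\hat L)$. Enlarging $L$ to $L'$ restricts these classes to the components of $W\setminus L'$. So $(*)$ again gives naturality.

*Connecting maps.* It suffices to treat $\partial:H_n(K,L)\to H_{n-1}(L)$. Commutation with $\ell$ is automatic wherever $\pi_*$ is injective on the target. This leaves $n=2$ and the summand $H_1(Z)$ for a small component $Z$ of $L$.

Let $Z^+$ be a regular neighbourhood of $Z$, which is also small. The $Z$-component of $\partial[W]$ is represented by the boundary circles $\gamma$ of $Z^+$ that lie in $W$. The class $\partial\ell[W]$ lifts these circles by the preferred section of $W$. The class $\ell\partial[W]$ lifts them by that of $Z^+$. By $(*)$, both restrict to the preferred class over each $\gamma$. So $\partial\ell=\ell\partial$. ∎

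### 6.3 Proof of Theorem E

**The algebra.** Put $\hat P=T_2\times\{0<1\}$. Take the integer complexes $X_\lambda=M\oplus M'$ of Theorem B, for $\lambda=0,1$. Let $\hat X_\lambda$ be $X_\lambda$ with $M$ placed on level 1 and $M'$ on level 0.

If we place all of $X_1$ on level 1, the identity $X_1\to\hat X_1$ is a $\hat P$-filtered chain map over $M$. So the section of Proposition 4.2 gives a section of $\mathcal B(\hat X_1)\to\mathcal B(M)$. By Lemma 2.2, $\mathcal B(\hat X_1)\cong\mathcal B(\hat X_0)$ over ℤ and over every field.

**Realization by a simplicial complex.** Raise all degrees by three. We build a finite graded simplicial complex $Y_\lambda$, with a base vertex $*$ of grade $-\infty$, together with a weak equivalence $j:\hat X_\lambda\to C_*(Y_\lambda,*)$.

Adjoin the generators one at a time: first those of $M'$, then those of $M$, each in order of increasing degree. Let $c$ be the next generator, of degree $n$ and grade $p$. Its boundary is the sum of a cycle in $M$ and a cycle in $M'$.

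Under $j$, each of these two cycles lies in the subcomplex built from the generators of that summand with grade $<p$ and degree $<n$. Up to homotopy, that subcomplex has cells only in dimensions $n-2$ and $n-1$, besides the base point, and all have dimension at least three. By the Hurewicz theorem, $\pi_{n-1}\to H_{n-1}$ is onto for it.

So $j\Delta c$ is represented, in grades $<p$, by a sum of two based spheres. We use the constant map for a zero summand. Make this map simplicial and attach its simplicial mapping cone [H, §2.C], giving the new simplices grade $p$. Define $j(c)$ to be the fundamental chain of the cone, corrected by a homology between its boundary and $j\Delta c$ inside the same subcomplexes.

Each step adds one cell, matching the new generator. So $j$ is a weak equivalence. In $Y_0$, no simplex on level 1 has a face on level 0.

**Realization by a flow.** Let $Y=Y_\lambda$ have vertex set $\{1,\dots,n\}$. Radial projection identifies it with the cubical set
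$$\{x\in[0,1]^n:\ \max_ix_i=1,\ \operatorname{supp}x\in Y\}\subset(\mathbb R/3\mathbb Z)^n.$$
Give each of its open cubes the grade of its support simplex. Give all other open unit cubes of the torus grade $+\infty$. This grading is order preserving.

Consider the gradient flow $\dot x_i=-\sin2\pi x_i$. Each open cube is the unstable manifold of its centre, and each nonconstant orbit runs from the centre of a cube to the centre of a face. The centres of grade $p$, together with the orbits between them, form the Morse sets of a Morse decomposition. Its attractors are the unions of cubes with grades in a down-set.

Let $S_\lambda$ be the isolated invariant set corresponding to $\hat P$. By §6.1, its braid and Conley complex are those of $\hat X_\lambda$. This proves assertions 1 and 2.

**The forced orbit.** Suppose that a Morse decomposition ordered by $\hat P$ has no orbit from level 1 to level 0. Deleting all relations between the two levels leaves an admissible order. The bar complex for the smaller order maps to the original one compatibly with the augmentations, so this map is a weak equivalence.

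On $\hat P$, the smaller bar complex is the direct sum of its two levels. Hence the Conley complex $X$ satisfies
$$b_\chi(X)=b_\chi(X_{T_2\times\{0\}})+b_\chi(X_{T_2\times\{1\}})$$
for every cocycle $\chi$. By (5), $\hat X_1$ violates this identity for the cocycle pulled back from $T_2$. This proves assertion 3. ∎

## 7. A braid with no connection matrix

An **abstract braid** is a system of groups and maps as in §1 that satisfies the formal properties of relative homology: functoriality, naturality of connecting maps, exactness for triples, and excision.

*Proof of Theorem F.* Let $P$ have five minimal elements $1,\dots,5$ and a top element $\top$. Put $V=\{x\in k^5:\sum x_i=0\}$. Define a strict complex $X$ as follows. Each $X_i$ is $k$ in degrees 0 and 1. The space $X_\top$ is $V$ in degree 1 and $k$ in degree 2. The differential is given by the inclusion $V\to k^5$ and the diagonal $k\to k^5$.

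For $S\subset\{1,\dots,5\}$ we have $H_1(X_{S\cup\{\top\}})=Q_S\oplus V_S$, where
$$Q_S=\operatorname{coker}(k\to k^S),\qquad V_S=\{x\in V:x_i=0\text{ for }i\in S\}.$$
Apart from the restriction maps between these groups, every braid map into them factors through $Q_S$, and every braid map out of them factors through $V_S$.

We may therefore replace these groups by any extensions $0\to Q_S\to G_S\to V_S\to0$ that are functorial under shrinking $S$. Functoriality, naturality and excision are preserved. Each modified long sequence is a complex, and it is an extension of the exact sequence containing the $V_S$ by the one containing the $Q_S$. So it is exact, and we obtain an abstract braid.

Let $c_{ijl}:V\to k$ be alternating in its indices, with $c_{123}(x)=x_4$ and $c_{ijl}=0$ when $\{i,j,l\}\ne\{1,2,3\}$. Let $G_S$ consist of the pairs $(x,y)$ with $x\in V_S$ and $y$ an alternating function on $S\times S$, such that
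$$y_{ij}+y_{jl}+y_{li}=c_{ijl}(x)\quad\text{for distinct }i,j,l\in S.$$
The restriction maps are the obvious ones. The projection to $V_S$ is onto, since there is at most one equation when $|S|\le3$, and $V_S=0$ when $|S|\ge4$. Its kernel is $Q_S$, embedded by $u\mapsto(u_j-u_i)_{ij}$.

Suppose that this braid comes from a complex $Y$, which we may take to be strict by Lemma 2.1. An element of $V_S\subset Y_\top$ is itself a cycle of $Y_{S\cup\{\top\}}$. This gives sections $V_S\to G_S$ compatible with restriction. Using $|S|=2,3$, we get linear forms $b_{ij}=-b_{ji}$ on $V_{\{i,j\}}$ with
$$c_{ijl}=b_{ij}+b_{jl}+b_{li}\quad\text{on }V_{\{i,j,l\}}.$$

For each $i<j<l$, order the remaining indices $m,n$ so that $(i,j,l,m,n)$ is an even permutation, and evaluate this identity at $e_m-e_n$. Add the ten resulting equations. The left side is $c_{123}(e_4-e_5)=1$. On the right side, each $b_{ij}$ is evaluated on a sum of the form
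$$(e_m-e_n)+(e_n-e_l)+(e_l-e_m)=0.$$
This is a contradiction. ∎

The argument also excludes differential vector spaces without a homological grading. Over a field, every abstract braid, given zero differentials, is an excisive chain system in the derived category in the sense of [V]. By Theorem 1.1 of [V], a chain generated braid has a differential model. So Theorem F answers negatively the question, left open in [V, §1], whether the Cartan–Eilenberg system of every such chain system is chain generated.
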